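\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\sn}{{\mathsf{n}}}
\newcommand{\sh}{{\mathsf{h}}}
\newcommand{\sw}{{\mathsf{w}}}
\newcommand{\hlf}{\frac{1}{2}}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The gap theorem for finite orthogonal groups]
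{An elementary proof of the gap theorem\\ for finite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{low dimensional representations, orthogonal groups, Weil
representation}

\subjclass[2020]{Primary 20C33; Secondary 20C20, 20G40}

\begin{abstract}
We give a short proof of the theorem of Magaard and Malle on the smallest
irreducible Brauer characters of spin groups over finite fields of odd order.
In every non-defining characteristic, the simple modules below their bound turn
out to be composition factors of the permutation module on the natural module.
The degrees are then read off from the Weil representation of $\SL_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

In non-defining characteristic a finite spin group has a few irreducible
representations of very small degree, followed by a long gap. Over fields of
odd order this was established by Magaard and Malle \cite{MM}. Here we give an
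elementary proof of their result, in a slightly more general form:

\begin{thmA}   \label{thm:even}
 Let $q$ be odd, $n\ge5$, $\eps\in\{\pm\}$, and let $\ell\nmid q(q+1)$ be a
 prime. Then every irreducible $\ell$-Brauer character of $\Spin_{2n}^\eps(q)$
 of degree below $q^{4n-10}-q^{n+4}$ has one of the degrees
 \begin{gather*}
  1,\qquad q\frac{(q^n-\eps1)(q^{n-2}+\eps1)}{q^2-1}-\kappa_1,\qquad
  q^2\frac{q^{2n-2}-1}{q^2-1}-\kappa_2,\\
  \hlf\frac{(q^n-\eps1)(q^{n-1}\pm\eps1)}{q\mp1},\qquad
  \frac{(q^n-\eps1)(q^{n-1}\pm\eps1)}{q\mp1},
 \end{gather*}
 with $\kappa_1,\kappa_2\in\{0,1\}$.
\end{thmA}

\begin{thmA}   \label{thm:odd}
 Let $q$ be odd, $n\ge5$, and let $\ell\nmid q(q+1)$ be a prime. Then every
 irreducible $\ell$-Brauer character of $\Spin_{2n+1}(q)$ of degree below
 $(q^{4n-8}-q^{2n})/2$ has one of the degrees
 \begin{gather*}
  1,\qquad \frac{q^{2n}-1}{q^2-1},\qquad q\frac{q^{2n}-1}{q^2-1},\qquad
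  \frac{q^{2n}-1}{q\pm1},\qquad \hlf q\frac{(q^n\pm1)(q^{n-1}\pm1)}{q+1},\\
  \hlf q\frac{(q^n+1)(q^{n-1}-1)}{q-1}-\kappa_1,\qquad
  \hlf q\frac{(q^n-1)(q^{n-1}+1)}{q-1}-\kappa_2,
 \end{gather*}
 with $\kappa_1,\kappa_2\in\{0,1\}$.
\end{thmA}

These statements contain \cite[Thms.~1 and~2]{MM}. There it is assumed that
$\ell\ge5$, and in even dimension that $n\ge6$. In odd dimension the order of
$q$ modulo~$\ell$ is required to be odd or larger than $n/2$, which forces
$\ell\nmid q+1$. We deduce both theorems from a description of the modules
themselves, and this holds for all primes $\ell\nmid q$:

\begin{thmA}   \label{thm:perm}
 Let $G$ be one of the groups in Theorems~\ref{thm:even} and~\ref{thm:odd}, and
 $k$ an algebraically closed field of characteristic $\ell\nmid q$. Every simple
 $kG$-module of dimension below the respective bound is a composition factor of
 the permutation module on the vectors of the natural module. The non-trivial
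 composition factors of this permutation module are, up to isomorphism, in
 bijection with the simple $k\SL_2(q)$-modules.
\end{thmA}

The proof in \cite{MM} places a module of low degree inside the reduction of a
Harish-Chandra induced character and then works through the relevant Lusztig
series. It draws on Nguyen's list of small complex characters \cite{Ng10},
on computer calculations, on results about decomposition matrices due to
Dudas--Malle \cite{DM19} and Gruber--Hiss \cite{GH97}, and on the Morita
equivalences of Bonnaf\'e--Dat--Rouquier \cite{BDR17}. We need none of these.
Apart from the geometry of quadratic forms we quote only the existence of the
Weil representation and the representation theory of $\SL_2(q)$.

The key step is Proposition~\ref{prop:glue}. It implies that a non-trivial
simple module $W$ of low degree is determined by $[W,Z]$, where $Z$ is a long
root subgroup and $[W,Z]$ is viewed as a module for $N_G(Z)$. We have not found
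this argument in the literature, but the other ingredients have precedents.
Estimating degrees by weight spaces goes back to Landazuri--Seitz \cite{LS74}.
Our notion of a small module and Proposition~\ref{prop:small} are variants of
the $Q$-linear small modules and of Proposition~5.3 in
Magaard--R\"ohrle--Testerman \cite{MRT}. The comparison of two root subgroups in
Lemma~\ref{lem:min} is the idea behind \cite[Props.~3.5 and~3.9]{MM}. Recognising
a very small representation from its restrictions to subgroups is familiar from
Kazhdan--Savin \cite{KS90} over local fields, and from
Guralnick--Magaard--Saxl--Tiep \cite{GMST} and Guralnick--Tiep \cite{GT04} for
finite symplectic and unitary groups. In characteristic zero the small
characters of orthogonal groups were constructed from the dual pair with
$\SL_2(q)$ by Liebeck--O'Brien--Shalev--Tiep \cite{LOST}; see also \cite{GH17}.
Finally, the permutation module on singular points, which accounts for the
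$\kappa_i$, was analysed by Liebeck \cite{Li85} and Sin--Tiep \cite{ST05}.
\medskip

In Section~\ref{sec:weil} we construct the candidate modules and compute their
dimensions. Section~\ref{sec:parabolic} deals with the restriction of modules of
low degree to the stabilisers of a singular point and of a singular line. The
three theorems are proved in Section~\ref{sec:main}, where we also determine
the $\kappa_i$, see Proposition~\ref{prop:triv}.

\section{Small degree modules}   \label{sec:weil}

Throughout, $q$ is odd and $k$ is an algebraically closed field of characteristic
$\ell\nmid q$. All modules are finite-dimensional over $k$. We fix a non-trivial
character $\psi:(\FF_q,+)\to k^\times$ and write $\eta$ for the quadratic
character of $\FF_q^\times$. Let $V$ be an $m$-dimensional $\FF_q$-space with a
non-degenerate quadratic form $F$, and put $(x,y)=F(x+y)-F(x)-F(y)$. The group
$G=\Spin(V)$ acts on $V$ through $\Omega(V)$.

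\subsection{The Weil representation}
Let $X=X(V)$ be the space of functions $V\to k$. With $(gf)(x)=f(g^{-1}x)$ this
is the permutation module of $G$ on $V$. In $S=\SL_2(q)$ put
$$\sn(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
  \sh(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
  \sw=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $N$ be the group of all $\sn(t)$, and $B$ the group of upper triangular
matrices. There is an action of $S$ on $X$ given by
\begin{gather*}
 (\sn(t)f)(x)=\psi(tF(x))f(x),\qquad (\sh(t)f)(x)=\eta(t)^mf(tx),\\
 (\sw f)(x)=\gamma_V\sum_{y\in V}\psi((x,y))f(y),\qquad\text{where }
 \gamma_V^{-1}=\sum_{y\in V}\psi(-F(y)).
\end{gather*}
This is the restriction to $S$ of the Weil representation of $\Sp_{2m}(q)$, see
\cite{Ge77}. The formulas are defined over $\ZZ[1/q,\zeta]$ for a root of
unity~$\zeta$, so they are valid over $k$. They visibly commute with $G$. Thus
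for each simple $kS$-module $\sigma$ we obtain a $kG$-module
$$\Theta(\sigma):=\Hom_S(\sigma,X).$$

We shall use the usual mixed model of $X$. Let $V=E\oplus U\oplus E'$, with
$E,E'$ totally singular and in duality, and $U=(E+E')^\perp$. For
$\alpha,\beta\in E'$ and $f\in X(U)$ define $[\alpha,\beta,f]\in X$ by
$$[\alpha,\beta,f](e+y+e')=\begin{cases}\psi((e,\alpha))f(y)&\text{if }e'=\beta,\\
  0&\text{otherwise}\end{cases}\qquad(e\in E,\ y\in U,\ e'\in E').$$
Then $X$ is the direct sum of the spaces
$X_{\alpha,\beta}=\{[\alpha,\beta,f]\mid f\in X(U)\}$.

\begin{lem}   \label{lem:mixed}
 The above identifies the $kS$-module $X$ with $k[E'\times E']\otimes X(U)$,
 where $S$ permutes the columns $\binom{\alpha}{\beta}$ by matrix multiplication.
\end{lem}

\begin{proof}
As $F(e+y+\beta)=(e,\beta)+F(y)$, we have
$\sn(t)[\alpha,\beta,f]=[\alpha+t\beta,\beta,\sn(t)f]$. Carrying out the sum over
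$E$ in the formula for $\sw$ and using $\gamma_U=|E|\gamma_V$ gives
$\sw[\alpha,\beta,f]=[\beta,-\alpha,\sw f]$. These elements generate $S$.
\end{proof}

For the rest of this section assume that $\ell\nmid q+1$, so that $\ell$ is odd.
For a character $\mu:\FF_q^\times\to k^\times$, viewed as a character of $B$, put
$I(\mu)=\Ind_B^S\mu$. The simple $kS$-modules are as follows (see \cite{Bo11}):
\begin{itemize}
\item the summands $1$ and $\St$ of $I(1)$, the two non-isomorphic summands
 $I_\pm$ of $I(\eta)$, of dimension $(q+1)/2$, and the $I(\mu)$ with $\mu^2\ne1$;
\item the cuspidal modules, which are projective. They are the reductions $C$ of
 the discrete series representations of degree $q-1$ and the reductions $C_\pm$
 of the two of degree $(q-1)/2$.
\end{itemize}
The trivial character of $N$ occurs twice in $I(\mu)$, once in each of
$1,\St,I_\pm$, and not in the cuspidal modules. For $c\ne0$ the character
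$\psi_c:\sn(t)\mapsto\psi(ct)$ occurs once in each of $\St$, $I(\mu)$ and $C$. It
also occurs once in $I_+$ and $C_+$ if $c$ lies in one of the two square classes,
and once in $I_-$ and $C_-$ if it lies in the other.

Now let $r$ be the Witt index of $V$. Take $\dim E=r$, so that $U$ is anisotropic,
and put $X_0=X(U)$. If $U=0$ then $X_0=1$. If $\dim U=1$, the even and the odd
functions give $X_0=I_+\oplus C_+$, for a suitable choice of the labels. If
$\dim U=2$, then $X_0$ is the direct sum of $\St$, $C_+$, $C_-$ and two copies of
each $C$. This is the classical construction of the discrete series (see
\cite[\S4.1]{Bu97}), which survives reduction modulo~$\ell$ as the cuspidal modules
are projective. In all cases the multiplicity of $\psi_c$ in $X_0$ is the number of
$y\in U$ with $F(y)=c$.

\begin{lem}   \label{lem:dim}
 Put $a_\sigma=\dim\Hom_S(\sigma,X_0)$ and $b_\sigma=\dim\Hom_N(\sigma,X_0)$. Then
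 $$\dim\Theta(\sigma)=a_\sigma+\frac{q^r-1}{q^2-1}
   \Big((q+1)b_\sigma+(q^{r-1}-1)q^{m-2r}\dim\sigma\Big).$$
\end{lem}

\begin{proof}
Sort the pairs $(\alpha,\beta)$ by the dimension of their span. This shows that
$E'\times E'$ consists of a fixed point, $(q^r-1)/(q-1)$ orbits isomorphic to
$S/N$, and $(q^r-1)(q^{r-1}-1)/(q^2-1)$ regular orbits. Now apply
Lemma~\ref{lem:mixed} and Frobenius reciprocity.
\end{proof}

\subsection{The odd-dimensional spin groups}
For $m=2n+1$ we have $r=n$, and Lemma~\ref{lem:dim} gives Table~\ref{tab:odd}.

\begin{table}[htbp]
\caption{The modules $\Theta(\sigma)$ for $\Spin_{2n+1}(q)$}  \label{tab:odd}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
 \sigma& (a_\sigma,b_\sigma)& \dim\Theta(\sigma)\\
\hline
 1& (0,1)& (q^{2n}-1)/(q^2-1)\\
 \St& (0,q)& q(q^{2n}-1)/(q^2-1)\\
 I(\mu)& (0,q+1)& (q^{2n}-1)/(q-1)\\
 I_+& (1,q)& 1+\hlf q(q^n-1)(q^{n-1}+1)/(q-1)\\
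 I_-& (0,1)& 1+\hlf q(q^n+1)(q^{n-1}-1)/(q-1)\\
 C& (0,q-1)& (q^{2n}-1)/(q+1)\\
 C_+& (1,q-1)& \hlf q(q^n+1)(q^{n-1}+1)/(q+1)\\
 C_-& (0,0)& \hlf q(q^n-1)(q^{n-1}-1)/(q+1)\\
\hline
\end{array}\]
\end{table}

\subsection{The even-dimensional spin groups}
For $m=2n$ we have $r=n$ if $V$ has type $\eps=+$, and $r=n-1$ if $\eps=-$. The
result is shown in Table~\ref{tab:even}.

\begin{table}[htbp]
\caption{The modules $\Theta(\sigma)$ for $\Spin_{2n}^\eps(q)$}  \label{tab:even}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|l|}
\hline
 \sigma& (a_\sigma,b_\sigma),\ \eps=+& (a_\sigma,b_\sigma),\ \eps=-&
   \dim\Theta(\sigma)\\
\hline
 1& (1,1)& (0,1)& 1+q(q^n-\eps1)(q^{n-2}+\eps1)/(q^2-1)\\
 \St& (0,1)& (1,q^2)& 1+q^2(q^{2n-2}-1)/(q^2-1)\\
 I(\mu)& (0,2)& (0,q^2+1)& (q^n-\eps1)(q^{n-1}+\eps1)/(q-1)\\
 I_\pm& (0,1)& (0,(q^2+1)/2)& \hlf(q^n-\eps1)(q^{n-1}+\eps1)/(q-1)\\
 C& (0,0)& (2,q^2-1)& (q^n-\eps1)(q^{n-1}-\eps1)/(q+1)\\
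 C_\pm& (0,0)& (1,(q^2-1)/2)& \hlf(q^n-\eps1)(q^{n-1}-\eps1)/(q+1)\\
\hline
\end{array}\]
\end{table}

\section{Locating modules of low degree}   \label{sec:parabolic}

In this section $\ell$ is any prime not dividing $q$, and $m\ge6$. We first fix
notation and recall some standard facts, for which see \cite[Ch.~11]{Ta92}.
\emph{Points} and \emph{lines} are the totally singular subspaces of $V$ of
dimension~1 and~2. For a point $a=\langle v\rangle$ and $y\in a^\perp$ let
$$\tau_{v,y}:x\mapsto x+(x,v)y-(x,y)v-F(y)(x,v)v,$$
lifted to an element of odd order of $G$. These elements form an abelian group
$Q_a\cong a^\perp/a$, whose characters are the maps
$\tau_{v,y}\mapsto\psi((y,u))$ with $u\in a^\perp/a$. For a line $E\supset a$ the
long root subgroup $Z_E=\{\tau_{v,y}\mid y\in E\}\le Q_a$ depends only on $E$.
The group $G$ is quasi-simple, so it is generated by the conjugates of $Z_E$.
It is transitive on ordered bases of lines.

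Choose orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$, and set
\begin{gather*}
 V_1=\langle e_1,f_1\rangle^\perp,\quad V_2=V_1\cap\langle e_2,f_2\rangle^\perp,
 \quad L=\Spin(V_1),\quad L_2=\Spin(V_2),\\
 Q=Q_{\langle e_1\rangle},\quad Q_2=\{\tau_{e_2,y}\mid y\in V_2\},\quad
 E_0=\langle e_1,e_2\rangle,\quad Z=Z_{E_0}.
\end{gather*}
Let $P$ and $R$ be the stabilisers in $G$ of $\langle e_1\rangle$ and $E_0$. The
stabiliser of $e_1$ is $QL$. The stabiliser $L_u$ in $L$ of a non-zero $u\in V_1$
is $\Spin(V_1\cap u^\perp)$ if $F(u)\ne0$, and is conjugate to $L_{e_2}=Q_2L_2$
otherwise. Note that $Q_2=[Q_2,L_2]$.

In dimension $j\ge4$ a spin group is transitive on the non-zero vectors with a
given value of $F$. The orbit lengths, for singular and non-singular vectors
respectively, are $q^{2s}-1$ and $q^{2s}\pm q^s$ if $j=2s+1$, and
$(q^s-\eps1)(q^{s-1}+\eps1)$ and $q^{s-1}(q^s-\eps1)$ if $j=2s$. So they are at
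least $\nu_j$, where
$$\nu_{2s+1}:=q^{2s}-q^s,\qquad \nu_{2s}:=(q^s+1)(q^{s-1}-1).$$
For $j\ge5$ we have $\nu_j\ge\frac89q^{j-1}$.

\subsection{The stabiliser of a point}
A $kG$-module $T$ is the direct sum of its weight spaces
$$T_u=\{\xi\in T\mid \tau_{e_1,y}\xi=\psi((y,u))\xi\text{ for all }y\in V_1\}
  \qquad(u\in V_1).$$
We have $gT_u=T_{gu}$ for $g\in L$, and $[T,Z]$ is the sum of the $T_u$ with
$(u,e_2)\ne0$. Call $T$ \emph{small} if $L_u$ acts trivially on $T_u$ for all
$u\ne0$. Direct sums and subquotients of small modules are small.

\begin{lem}   \label{lem:min}
 Let $T$ be a $kG$-module on which $G$ acts non-trivially. Then:
 \begin{enumerate}
  \item[\rm(a)] $\dim T\ge\nu_{m-2}$;
  \item[\rm(b)] if $m=2s+2\ge8$ then $\dim T\ge q^{2s-1}+q^{2s-3}-q^s$.
 \end{enumerate}
\end{lem}

\begin{proof}
Since $Q$ acts non-trivially, $T_u\ne0$ for all $u$ in some $L$-orbit
$\cO\ne\{0\}$. This proves~(a).

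The bound in (b) is at most $\nu_{2s}+\nu_{2s-2}\le2\nu_{2s}$. So we may assume
that $[T,Q]=\bigoplus_{u\in\cO}T_u$ with $\dim T_u=1$. If $s=3$, $\eps=+$ and $u$
is singular, then $|\cO|=(q^3-1)(q^2+1)>q^5$ and we are done. In all other cases
$L_u$ is perfect, so $[T,Q]$ is the permutation module of $L$ on $\cO$.

There are $(q-1)q^{m-4}$ vectors in $\cO$ not orthogonal to $e_2$, and this
number is $\dim[T,Z]$. Now take a line $E\subset V_1$. The subgroup $Z_E\le L$,
of order $q$, fixes $E^\perp$ pointwise and acts freely on the
$(q^2-1)q^{m-5}$ vectors of $\cO$ outside $E^\perp$. Hence
$$\dim[[T,Q],Z_E]=(q-1)(q^2-1)q^{m-6}<\dim[T,Z]=\dim[T,Z_E].$$
Thus $L$ acts non-trivially on $T_0$. By (a), applied to $L$, we get
$\dim T\ge\nu_{2s}+\nu_{2s-2}$.
\end{proof}

For $m\ge10$ let $d_m$ be the bound in Theorem~\ref{thm:even} or~\ref{thm:odd}.
Thus $d_m<q^{2m-10}$, and $d_m<\hlf q^{2m-10}$ if $m$ is odd.

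\begin{prop}   \label{prop:small}
 If $m\ge10$, then every $kG$-module $T$ with $\dim T<d_m$ is small.
\end{prop}

\begin{proof}
Suppose that $L_u$ acts non-trivially on $T_u$ for some $u\ne0$. We use
$\dim T\ge\nu_{m-2}\dim T_u$ and bound $\dim T_u$ by Lemma~\ref{lem:min}. If $u$
is non-singular, this gives
$\dim T\ge\nu_{m-2}\nu_{m-5}\ge\frac{64}{81}q^{2m-9}>d_m$.

So let $u=e_2$. As $Q_2=[Q_2,L_2]$, the group $L_2$ acts non-trivially on $T_u$.
For odd $m$ we get $\dim T\ge\nu_{m-2}\nu_{m-6}\ge\frac{64}{81}q^{2m-10}>d_m$.
For $m=10$ we get
$$\dim T\ge\nu_8\nu_4=(q^4+1)(q^3-1)(q^2+1)(q-1)>q^9(q-1)=d_{10}.$$
For $m=2n\ge12$, Lemma~\ref{lem:min}(b) with $s=n-3$ gives
$$\dim T\ge(q^{2n-3}-q^{n-1})(q^{2n-7}+q^{2n-9}-q^{n-3}).$$
The right hand side equals $q^{14}-q^{10}=d_{12}$ if $n=6$. If $n\ge7$ it is at
least $q^{4n-10}(1-q^{-5})(1+q^{-3})>d_m$. Each case contradicts $\dim T<d_m$.
\end{proof}

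\subsection{The stabiliser of a line}
From now on $m\ge7$.

\begin{lem}   \label{lem:avoid}
 Let $u,u'$ be non-zero vectors in a non-degenerate quadratic space $U$ over
 $\FF_q$ with $\dim U\ge5$. Then some singular vector is orthogonal to neither
 of them.
\end{lem}

\begin{proof}
It suffices to show that the span $U'$ of the singular vectors outside $u^\perp$
is $U$. Recall that a non-degenerate space of dimension at least~3 is spanned by
its singular vectors. So there is a singular $x\notin u^\perp$, and $x^\perp$ is
spanned by singular vectors $y$. For each such $y$ there is $t\ne0$ with
$x+ty\notin u^\perp$, because $q\ge3$. Thus $x^\perp\subseteq U'$. Taking
$y\notin\langle x\rangle$ and repeating the argument for $x'=x+ty$ we obtain
$U'\supseteq x^\perp+x'^\perp=U$.
\end{proof}

\begin{prop}   \label{prop:glue}
 Let $T$ be a small $kG$-module and $D$ a $kR$-submodule of $[T,Z]$. Then the
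 $kG$-submodule $\hat D$ generated by $D$ satisfies $[\hat D,Z]=D$.
\end{prop}

\begin{proof}
For a line $E=gE_0$ put $D_E=gD$, and let $\pi_E=1-q^{-1}\sum_{z\in Z_E}z$ be the
projection onto $[T,Z_E]$. For a point $a$ put $D_a=\sum_{E\supset a}D_E$. If
$a\subset E$ then $Q_a$ stabilises $E$, hence $D_E$. So $D_a$ is a $Q_a$-submodule
of $[T,Q_a]$. We first show that
\begin{equation}   \label{eq:local}
 \pi_ED_a=D_E\qquad\text{whenever }a\subset E.
\end{equation}
We may assume that $a=\langle e_1\rangle$ and $E=E_0$. Then $D_a=\sum_{g\in L}gD$,
and $D$ is the sum of its weight spaces $D_u$ with $(u,e_2)\ne0$. So $\pi_ED_a$ is
the sum of those $gD_u$ for which neither $u$ nor $gu$ is orthogonal to $e_2$.
The group $L\cap R$ induces all scalars on $\langle e_2\rangle$ and contains $Q_2$,
so it moves both $u$ and $gu$ to $f_2+F(u)e_2$. Hence $gu=hu$ for some
$h\in L\cap R$. Since $T$ is small, $h^{-1}g\in L_u$ acts trivially on $T_u$.
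Therefore $gD_u=hD_u\subseteq D$, which proves~\eqref{eq:local}.

Next let $\chi$ be a non-trivial character of $Q_a$, given by $u\in a^\perp/a$,
and let $\pi_\chi\in kQ_a$ be its idempotent. We claim that
\begin{equation}   \label{eq:global}
 \pi_\chi D_b\subseteq D_a\qquad\text{for all points }b.
\end{equation}
This is clear for $b=a$. In general $D_b$ is spanned by eigenvectors $\xi$ for
non-trivial characters of $Q_b$. Let the character of $\xi$ be given by
$u'\in b^\perp/b$. If $c\subset b^\perp$ is a point not orthogonal to $u'$, then
this character is non-trivial on $Z_{b+c}$, and \eqref{eq:local} gives
$$\xi=\pi_{b+c}\,\xi\in D_{b+c}\subseteq D_c.$$

Suppose that $a$ and $b$ are not orthogonal. Then $u$ and $u'$ can be taken in the
non-degenerate space $(a+b)^\perp$, and by Lemma~\ref{lem:avoid} this space
contains a point $c$ orthogonal to neither of them. We have just seen that
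$\xi\in D_c$. Also $\chi$ is non-trivial on $Z_{a+c}$, so by~\eqref{eq:local}
$$\pi_\chi\xi=\pi_\chi\pi_{a+c}\,\xi\in\pi_\chi D_{a+c}\subseteq D_a.$$
If $a\ne b$ are orthogonal, then Lemma~\ref{lem:avoid}, applied in $b^\perp/b$,
yields a point $c\subset b^\perp$ orthogonal to neither $u'$ nor $a$. Then
$\xi\in D_c$, and the previous case applies to $a$ and~$c$. This
proves~\eqref{eq:global}.

Finally, $\hat D=\sum_bD_b$, and $\pi_{E_0}$ is a sum of idempotents $\pi_\chi$
for non-trivial characters $\chi$ of $Q$. So \eqref{eq:global} gives
$\pi_{E_0}\hat D\subseteq D_{\langle e_1\rangle}$, and then \eqref{eq:local} gives
$\pi_{E_0}\hat D=D$.
\end{proof}

\begin{cor}   \label{cor:rigid}
 Let $W$ be a non-trivial simple small $kG$-module. Then $[W,Z]$ is a simple
 $kR$-module, and it determines $W$ up to isomorphism among such modules.
\end{cor}

\begin{proof}
We have $[W,Z]\ne0$. A non-zero submodule $D$ of it generates $W$, so equals
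$[W,Z]$ by Proposition~\ref{prop:glue}. Now let $W'$ be another such module and
$D\subset W\oplus W'$ the graph of an isomorphism $[W,Z]\to[W',Z]$. As
$[\hat D,Z]=D$, the submodule $\hat D$ is none of $0$, $W$, $W'$, $W\oplus W'$.
This forces $W\cong W'$.
\end{proof}

\section{The main result}   \label{sec:main}

We keep the notation of the previous sections, with $m\ge7$.

\subsection{The simple small modules}
Here $\ell$ is still any prime not dividing $q$. We write $\delta_x$ for the
characteristic function of a vector $x$.

\begin{lem}   \label{lem:Xsmall}
 The $kG$-module $X$ is small.
\end{lem}

\begin{proof}
Let $0\ne u\in V_1$ and let $\pi_u\in kQ$ be the corresponding idempotent. Then
$X_u$ is spanned by the $\pi_u\delta_x$, with $x$ running over representatives of
the $Q$-orbits on $V$. If $(x,e_1)\ne0$, we can choose $x\in\langle e_1,f_1\rangle$.
Otherwise $x=te_1+y$ with $y\in V_1$. Then $x$ is fixed by all $\tau_{e_1,y'}$ with
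$y'\perp y$, so $\pi_u\delta_x=0$ unless $y\in\langle u\rangle$. Hence only vectors
$x\in\langle e_1,f_1,u\rangle$ are needed. These are fixed by $L_u$, and $L_u$
commutes with~$\pi_u$.
\end{proof}

Put $A=\{\tau_{e_1,y}\mid y\in\langle e_2\rangle+V_2\}$ and $H=AL_2\le R$. Let
$\theta$ be the linear character of $H$ which is trivial on $L_2$ and has
$\theta(\tau_{e_1,y})=\psi((y,f_2))$ on $A$.

\begin{lem}   \label{lem:XZ}
 The module $[X,Z]$ is free over $kS$ and is isomorphic to $\Ind_H^R\theta$ over
 $kR$. The action of $S$ induces an isomorphism $kS\cong\End_R([X,Z])$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:mixed} with $E=E_0$, $E'=\langle f_1,f_2\rangle$ and $U=V_2$.
The basis element $[\alpha,\beta,\delta_y]$ of $X$ is the restriction of
$x\mapsto\psi((x,\alpha))$ to the coset $\beta+y+E$, extended by zero. So $R$
permutes these elements up to scalars, in the same way as it permutes the pairs
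$$(\alpha+E^\perp,\ \beta+y+E)\in V/E^\perp\times V/E.$$
Write $\alpha=\alpha_1f_1+\alpha_2f_2$, and likewise for $\beta$. Then
$\tau_{e_1,te_2}$ acts on $X_{\alpha,\beta}$ by the scalar
$\psi(t(\alpha_1\beta_2-\alpha_2\beta_1))$. Thus $[X,Z]$ is the sum of the
$X_{\alpha,\beta}$ with $\alpha,\beta$ linearly independent. Since $S$ permutes
these summands freely, $[X,Z]$ is free over $kS$.

The group $R$ induces $\GL(E)$ on $E$, and $\tau_{e_2,y}\in Q_2$ fixes $E$
pointwise and maps $f_2+E$ to $f_2+y+E$. Hence $R$ is transitive on the pairs
with $\alpha,\beta$ independent. The stabiliser of the pair belonging to
$\xi_0:=[f_1,f_2,\delta_0]$ consists of the elements which fix $e_1$, $e_2$ and
$f_2+E$. Writing them in the form $\tau_{e_1,y}g$ with $g\in L$, we find
$y\perp e_2$, $ge_2=e_2$ and $gf_2=f_2$. So this stabiliser is $H$. Now $L_2$ fixes
$\xi_0$, and
\begin{equation}   \label{eq:A}
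 \tau_{e_1,y'}[f_1,f_2,\delta_y]=\psi((y',f_2+y))\,[f_1,f_2,\delta_y]
 \qquad\text{for }\tau_{e_1,y'}\in A.
\end{equation}
Therefore $[X,Z]\cong\Ind_H^R\theta$, with generator $\xi_0$.

Evaluation at $\xi_0$ now identifies $\End_R([X,Z])$ with the
$\theta$-eigenspace of $H$ in $[X,Z]$. By the action of $Z\le A$, this eigenspace
lies in the sum of the $X_{\alpha,\beta}$ with
$\alpha_1\beta_2-\alpha_2\beta_1=1$, that is, in $\bigoplus_{s\in S}sX_{f_1,f_2}$.
Each summand is $H$-stable, and by \eqref{eq:A} the eigenspace in $X_{f_1,f_2}$ is
$k\xi_0$. So the $s\xi_0$ with $s\in S$ form a basis of the eigenspace.
\end{proof}

\begin{thm}   \label{thm:class}
 For each simple $kS$-module $\sigma$, the module $\Theta(\sigma)$ has exactly one
 non-trivial composition factor $W_\sigma$, counted with multiplicity. The
 $W_\sigma$ are pairwise non-isomorphic, and they are precisely the non-trivial
 simple small $kG$-modules.
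\end{thm}

\begin{proof}
For a small $kG$-module $T$ consider the right $kS$-module
$M(T)=\Hom_R([X,Z],T)$. By Lemma~\ref{lem:XZ} this is the $\theta$-eigenspace of
$H$ in $T$. The corresponding eigenspace of $A$ is
$\bigoplus_{t\in\FF_q}T_{f_2+te_2}$, and $L_2$ acts trivially on it because $T$ is
small. Hence
$$M(T)\cong\bigoplus_{t\in\FF_q}T_{f_2+te_2}.$$
So the functor $M$ is exact on small modules. Every non-zero $L$-orbit on $V_1$
contains some $f_2+te_2$, so $M(T)=0$ if and only if $G$ acts trivially on $T$.

The module $\Theta(\sigma)$ embeds in a direct sum of copies of $X$, so it is
small by Lemma~\ref{lem:Xsmall}. By Lemma~\ref{lem:XZ}, $M(X)$ is the regular
$kS$-bimodule. Thus
$$M(\Theta(\sigma))\cong\Hom_S(\sigma,M(X))\cong\Hom_S(\sigma,kS)\cong\sigma^*$$
is simple. It follows that $\Theta(\sigma)$ has exactly one non-trivial composition
factor $W_\sigma$, and that $M(W_\sigma)\cong\sigma^*$. In particular $W_\sigma$
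determines $\sigma$.

Now let $W$ be any non-trivial simple small module. As $M(W)\ne0$, the $kR$-module
$[W,Z]$, which is simple by Corollary~\ref{cor:rigid}, is a quotient of $[X,Z]$.
Since $[X,Z]$ is free over $kS$, the functor $\Hom_S(-,[X,Z])$ is exact. Applied to
a composition series of $kS$ it yields a filtration of the $kR$-module $[X,Z]$ with
factors
$$\Hom_S(\sigma,[X,Z])=[\Theta(\sigma),Z]\cong[W_\sigma,Z].$$
These are simple as well. So $[W,Z]\cong[W_\sigma,Z]$ for some $\sigma$, and
$W\cong W_\sigma$ by Corollary~\ref{cor:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The trivial module and all $W_\sigma$ are composition factors of $X$. By
Lemma~\ref{lem:Xsmall} and Theorem~\ref{thm:class} there are no others. By
Proposition~\ref{prop:small} and Theorem~\ref{thm:class} they include all simple
modules of dimension less than $d_m$.
\end{proof}

\subsection{The degrees}
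Assume now that $\ell\nmid q(q+1)$. It remains to count the trivial composition
factors of $\Theta(\sigma)$. Call the two summands of $I(\eta^m)$
\emph{exceptional}. They are $1$ and $\St$ if $m$ is even, and $I_\pm$ if $m$ is
odd. For these we put $\rho_\sigma=\dim\Theta(\sigma)-1$.

\begin{prop}   \label{prop:triv}
 If $\sigma$ is not exceptional then $W_\sigma\cong\Theta(\sigma)$. If $\sigma$ is
 exceptional then $\dim W_\sigma=\rho_\sigma-\kappa_\sigma$, where
 $\kappa_\sigma=1$ if $\ell$ divides $|G:P|$ but not $\rho_\sigma$, and
 $\kappa_\sigma=0$ otherwise.
\end{prop}

\begin{proof}
Write $T^G$ for the fixed points of a $kG$-module $T$, and $T_G=T/[T,G]$. Since $G$
is perfect, $[T,G]/[T,G]^G$ has no trivial submodule or quotient. So if $T$ has
exactly one non-trivial composition factor $W$, then this subquotient is $W$, and
\begin{equation}   \label{eq:count}
 \dim W=\dim T-\dim T_G-\dim([T,G]\cap T^G).
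\end{equation}

The space $X^G$ has a basis consisting of $\delta_0$ and the functions
$\psi(tF)=\gamma_V^{-1}\sn(t)\sw\delta_0$, for $t\in\FF_q$. As $B$ acts on
$\delta_0$ by $\eta^m$, we get $X^G\cong I(\eta^m)$. Hence
$\Theta(\sigma)^G=\Hom_S(\sigma,X^G)$ has dimension~1 for exceptional $\sigma$, and
is zero otherwise.

The pairing $\sum_xf(x)f'(x)$ identifies the dual of $X$ with the Weil module
defined by $\psi^{-1}$. Thus $X_G\cong I(\eta^m)^*$. If $\sigma$ is cuspidal, hence
projective, it follows that $\Theta(\sigma)_G=\Hom_S(\sigma,X_G)=0$. Then
$\Theta(\sigma)$ is simple by~\eqref{eq:count}.

Any other $\sigma$ is a summand of some $I(\mu)$, so $\Theta(\sigma)$ is a summand
of $\Hom_S(I(\mu),X)$. By Frobenius reciprocity this is the space of functions $f$
which are supported on $\{x\mid F(x)=0\}$ and satisfy $f(tx)=\lambda(t)f(x)$ for
$t\ne0$, where $\lambda=\mu\eta^m$. If $\lambda\ne1$, this module is induced from
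a non-trivial linear character of $P$. It then has no trivial submodule or
quotient, and again $\Theta(\sigma)$ is simple.

For $\lambda=1$ we obtain $\Theta(\sigma)\oplus\Theta(\sigma')\cong k\oplus Y$,
where $\sigma,\sigma'$ are the exceptional modules and $Y$ is the permutation
module on points. By Krull--Schmidt we may choose the notation so that
$\Theta(\sigma')\cong k\oplus T$ and $Y=T\oplus\Theta(\sigma)$, and then $T^G=0$.
The algebra $\End_G(Y)$ is spanned by the adjacency matrices of the $G$-orbits on
pairs of points. Each of these acts on both of the 1-dimensional spaces $Y^G$ and
$Y_G$ by its valency. So the projection onto $T$, which kills $Y^G$, also kills
$Y_G$. Thus $T_G=0$, and $T\cong W_{\sigma'}$ has dimension $\rho_{\sigma'}$.
Moreover \eqref{eq:count} now gives
$$\dim W_\sigma=\rho_\sigma-\dim([Y,G]\cap Y^G).$$
The last term is 1 if $\ell$ divides $|G:P|$, and 0 otherwise. In the first case
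every element of $\End_G(Y)$ has trace zero, as its diagonal is constant. Applied
to the projection onto $T$ this shows that $\ell\mid\rho_{\sigma'}$. Then
$\ell\nmid\rho_\sigma$ because $|G:P|=1+\rho_\sigma+\rho_{\sigma'}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}]
A non-trivial simple $kG$-module of dimension less than $d_m$ is small by
Proposition~\ref{prop:small}, so it is some $W_\sigma$ by Theorem~\ref{thm:class}.
Its dimension is given by Proposition~\ref{prop:triv} together with
Tables~\ref{tab:odd} and~\ref{tab:even}.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:odd} we have $|G:P|=(q^{2n}-1)/(q-1)$. Here
Proposition~\ref{prop:triv} says that $\kappa_1=1$ exactly when $\ell$ divides
$(q^n-1)/(q-1)$, and $\kappa_2=1$ exactly when $\ell$ divides $q^n+1$. In
\cite[Thm.~4.5]{MM} the first condition reads $\ell\mid q^n-1$, which differs from
ours when $\ell\mid q-1$ and $\ell\nmid n$. This has no bearing on
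\cite[Thms.~1 and~2]{MM}. For the primes $\ell\mid q+1$, which those theorems
exclude, Theorem~\ref{thm:perm} still identifies the modules, but we have not
computed their dimensions.
\end{rem}

\end{document}
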